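\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZM}{\mathbb{Z}M}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Me}{M^{\mathrm{env}}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\lcd}{left\;cd}
\DeclareMathOperator{\rcd}{right\;cd}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\title[Finiteness properties of special monoids]{Special monoids and their groups of units:\\ finiteness properties, cohomological dimension, and rewriting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Special monoid, group of units, homological finiteness property, classifying space, cohomological dimension, finite derivation type, complete rewriting system}

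\begin{document}

\begin{abstract}
Gray and Steinberg proved that a finitely presented special monoid inherits the properties $\F_n$ and $\FP_n$ from its group of units. We prove the converse, so that the left, right and two-sided versions of these properties all coincide for such monoids. We extend the characterisation to finitely generated special monoids with infinitely many relators. The known bounds on dimension are shown to hold with no finiteness assumption, and also for two-sided geometric dimension. In the one case where they leave the left and right cohomological dimensions of a finitely presented special monoid undetermined, we show that these are computable and can differ. Finally, we prove that a finitely presented special monoid has finite derivation type if and only if its group of units does, and that it has a finite complete rewriting system if its group of units does. The converse of the last statement holds up to a free factor which is a free group.
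\end{abstract}

\maketitle

\section{Introduction}

One way to measure an infinite group is by the size of its classifying spaces, or of the projective resolutions of its trivial module. Finiteness up to degree $n$ gives the properties $\F_n$ and $\FP_n$, and the least possible length gives the geometric and cohomological dimensions; see \cite{Brown}. For monoids each of these notions has a left, a right and a two-sided version, and in general the three differ; see \cite{GS1}. Much of their interest comes from string rewriting. A monoid with a finite complete rewriting system is of type left- and right-$\FP_\infty$ \cite{BrownRS} and has finite derivation type \cite{SOK}, so these conditions are obstructions to solving the word problem by such a system.

A presentation $\langle A\mid w_i=1\ (i\in I)\rangle$ is called \emph{special}, as is the monoid $M$ that it defines. We allow $A$ and $I$ to be infinite, and call $M$ a finitely presented special monoid when both are finite. Let $G$ be the group of units of $M$. For finite presentations, Adjan \cite{Adjan} and Makanin \cite{Makanin} showed that $G$ is finitely presented and reduced the word problem of $M$ to that of $G$. Zhang \cite{Zhang} recast their theory using an infinite complete rewriting system.

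Gray and Steinberg \cite[Theorems~3.16 and~3.20]{GS2} proved that a finitely presented special monoid $M$ is of type left- and right-$\FP_n$ whenever $G$ is of type $\FP_n$. They also placed its left and right cohomological dimensions between $\cd G$ and $\max\{2,\cd G\}$, proved the topological analogues, and asked about the two-sided versions. The strongest subsequent result that we know of is \cite[Theorem~A]{GS3}, where the same authors obtain the implication for bi-$\FP_n$ and the bounds for Hochschild cohomological dimension. These theorems transfer finiteness properties in one direction only, and they assume a finite presentation.

The aim of this paper is to replace them by equivalences and exact values. Our first main result, Theorem~\ref{t:finiteness} with Corollary~\ref{c:fp}, shows that for a finitely presented special monoid
\[
G \text{ is } \FP_n\iff M\text{ is left-}\FP_n\iff M\text{ is right-}\FP_n\iff M\text{ is bi-}\FP_n,
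\]
and likewise for $\F_n$. If only $A$ is finite and $n\geq2$, then the three conditions on $M$ are still equivalent. They hold exactly when $G$ has the corresponding property and a canonical presentation of $M$ relative to $G$ is finite. Finite generation cannot be dropped.

We then turn to dimension. Theorem~\ref{t:dimension} gives the bounds of Gray and Steinberg for every special monoid, including the bound on two-sided geometric dimension asked for in \cite{GS2}. These bounds determine all the dimensions unless $G$ is free. When $G$ is free the answer does not depend on $G$ alone, and it depends on the side. For instance, $\langle a,b,c\mid aababbcbc=1\rangle$ has trivial group of units, left cohomological dimension $2$ and right cohomological dimension $1$. Theorem~\ref{t:algorithm} computes both one-sided cohomological dimensions from any finite special presentation with $G$ free. We do not decide between the values $1$ and $2$ for the Hochschild or geometric dimensions in this case.

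Finally we treat the rewriting properties that motivate the subject. Let $M$ be a finitely presented special monoid. We show that $M$ has finite derivation type if and only if $G$ does (Theorem~\ref{t:fdt}); for one relator, Kobayashi \cite{Kobayashi} proved that $M$ always has this property. We also show that $G$ has a finite complete rewriting system if and only if $M$ has one over the generators of some finite special presentation. If arbitrary generators are allowed, then the groups of units that occur are exactly the groups $G$ such that $G*F$ has a finite complete rewriting system for some finitely generated free group $F$ (Theorem~\ref{t:fcrs}). We leave open whether $F$ can be omitted, which is now a question about groups alone. For earlier results passing complete systems to submonoids and groups of units under other hypotheses, see \cite{Malheiro,PW,WW}.

Everything rests on a presentation of $M$ relative to $G$ in which relators neither overlap nor contain one another. That minimal invertible words cannot overlap is the basic observation of Adjan and Makanin. Such words can, however, be nested. Nyberg-Brodda \cite{NB} removes the nesting when $G$ is trivial; we avoid it in general by working in a free product with $G$. The resulting normal form is close to that of Otto and Zhang \cite{OZ}; see also \cite{Bergman}. After the preliminaries in Section~\ref{s:prelim}, we construct this presentation and an associated $2$-complex in Section~\ref{s:relative}. Sections~\ref{s:finiteness}, \ref{s:dimension} and~\ref{s:rewriting} contain the three groups of results described above.

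\section{Preliminaries}\label{s:prelim}

\subsection{Classifying spaces and finiteness properties}
We use the terminology of \cite{GS1}, which is summarised in \cite[Section~2]{GS2}. Put $\Me=M\times M^{op}$. A \emph{projective $M$-CW complex} is built from cells $Me\times B^n$ with $e$ idempotent, and is \emph{free} if always $e=1$. It is a \emph{left classifying space} if it is contractible. A \emph{bi-equivariant classifying space} is a projective $\Me$-CW complex $Z$ with contractible components and $\pi_0(Z)\cong M$ equivariantly.

The properties left-$\F_n$ and bi-$\F_n$ ask for such a space with finitely many equivariant cells in each dimension up to $n$. The least dimensions of such spaces are the left geometric dimension and the geometric dimension $\gd M$. Projective resolutions of the left $\ZM$-module $\Z$ similarly define left-$\FP_n$ and $\lcd M$, and those of the $\Z\Me$-module $\ZM$ define bi-$\FP_n$ and the Hochschild cohomological dimension. Right-handed notions are dual. We use the following facts from \cite{GS1,KO}.
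\begin{enumerate}[(i)]
\item Each version of $\F_n$ implies the same version of $\FP_n$, and each two-sided property implies its one-sided versions. Each geometric dimension bounds the corresponding cohomological dimension, and each two-sided dimension bounds its one-sided versions.
\item If $Z$ is a bi-equivariant classifying space, then its quotient $Z/M$ by the right action is a left classifying space. Any two left classifying spaces are $M$-homotopy equivalent by cellular maps.
\item A finitely presented monoid is of type left-$\F_2$.
\end{enumerate}

\subsection{Rewriting systems}
A rewriting system is \emph{complete} if it is Noetherian and confluent. Suppose that $B$ generates a monoid $N$ and that the rules of $S$ hold in $N$. If $S$ is Noetherian and distinct irreducible words represent distinct elements, then $\langle B\mid S\rangle$ is a complete rewriting system for $N$.

The \emph{Squier complex} of $\langle B\mid S\rangle$ has vertex set $B^*$, an edge for each application of a rule to a word, and a square for each pair of applications to disjoint parts of a word. A \emph{homotopy base} is a set of closed paths such that filling in all their two-sided translates makes every component simply connected. A finitely presented monoid has \emph{finite derivation type} if some, equivalently every, finite presentation has a finite homotopy base \cite{SOK}. This implies left-$\FP_3$ \cite{CO1}, and for finitely presented groups it is equivalent to $\FP_3$ \cite{CO2}.

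\subsection{Modules of type $\FP_n$}
The following facts are standard.

\begin{Lemma}\label{l:modules}
Let $0\leq n\leq\infty$.
\begin{enumerate}
\item If $0\to K\to U\to V\to0$ is exact and $K$ is of type $\FP_\infty$, then $U$ is of type $\FP_n$ if and only if $V$ is.
\item Let $R$ be a subring of a non-zero ring $S$ that is free as a right $R$-module. A left $R$-module $V$ is of type $\FP_n$ if and only if the $S$-module $S\otimes_RV$ is.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1) see \cite[Proposition~1.4]{Bieri}. In (2), the functor $S\otimes_R-$ is exact and kills no non-zero module. If $S\otimes_RW$ is finitely generated, then $S\otimes_R(W/W_0)=0$ for some finitely generated $W_0\leq W$, whence $W=W_0$. So the functor preserves and reflects finite generation. A module is of type $\FP_n$ exactly when it is finitely generated and every partial resolution of length less than $n$ by finitely generated projectives has finitely generated last kernel \cite[VIII.4.3, VIII.4.5]{Brown}. The result follows.
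\end{proof}

\section{Special monoids relative to their groups of units}\label{s:relative}

\subsection{Separated presentations}
Let $H$ be a group, $X$ a set and $P=H*X^*$ the monoid free product. Each $u\in P$ has a unique expression
\[u=g_0x_1g_1\cdots x_kg_k\qquad(g_i\in H,\ x_i\in X).\]
We call the $x_i$ the \emph{letters} of $u$, and $k$ its \emph{length}. The \emph{segments} of $u$ are the parts $x_ig_i\cdots g_{j-1}x_j$ with $1\leq i\leq j\leq k$.

Let $\Omega\subseteq P$ consist of elements of length at least $2$ that begin and end with a letter, and choose $g_r\in H$ for each $r\in\Omega$. A \emph{redex} of $u$ is an occurrence of a member of $\Omega$ as a segment of $u$. We call
\begin{equation}\label{e:presentation}
M=\langle H,X\mid r=g_r\ (r\in\Omega)\rangle
\end{equation}
a \emph{separated presentation over $H$} if two distinct redexes of an element of $P$ never share a letter position. It is \emph{finite} if $X$ and $\Omega$ are. We write $[u]$ for the element of $M$ represented by $u$, and call $u$ \emph{reduced} if it has no redex.

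\begin{Lemma}\label{l:normal}
Let \eqref{e:presentation} be separated. Each $m\in M$ has a unique reduced representative $\ov m$, which is reached from any representative by steps $u_1ru_2\to u_1g_ru_2$. The group $H$ embeds in $M$ and acts freely on $M$ on both sides.
\end{Lemma}
\begin{proof}
Steps decrease length, and two distinct steps from the same element commute because their redexes are disjoint. Newman's lemma gives the first statement. Multiplication by $H$ changes only $g_0$ or $g_k$, so it preserves reduced elements and permutes them freely.
\end{proof}

Now let $M=\langle A\mid w_i=1\ (i\in I)\rangle$ have group of units $G$. Let $X\subseteq A$ consist of the generators that are not units, and put $P=G*X^*$. Define $\sigma\colon A^*\to P$ by fixing $X$ and sending every other generator to its value in $G$. Let $\Omega$ be the set of all $r=x_1g_1\cdots g_{k-1}x_k$ that represent a unit of $M$ and have no other segment representing a unit. Put $g_r=[r]$. Whenever $M$ is given by a special presentation, $X$, $\sigma$ and $\Omega$ will have these meanings.

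\begin{Prop}\label{p:separated}
With this notation, $\langle G,X\mid r=g_r\ (r\in\Omega)\rangle$ is a separated presentation of $M$.
\end{Prop}
\begin{proof}
Members of $\Omega$ have length at least $2$ by the choice of $X$. By minimality, no redex contains another. If two redexes overlapped, their common segment would be a right factor of one unit and a left factor of another. It would then be a unit, again contradicting minimality. So the presentation is separated. Let $M'$ be the monoid it defines; it maps naturally to $M$.

Suppose that $u\in P$ has positive length and represents a unit $g$ of $M$. Its longest segment then represents a unit, so $u$ has a redex. By induction $u\to^*g$. In particular $\sigma(w_i)\to^*1$, so $\sigma$ induces a homomorphism $M\to M'$. This is surjective, since $\sigma(w)\to^*g$ for any word $w$ representing $g\in G$. As the composite $M\to M'\to M$ is the identity, both maps are isomorphisms.
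\end{proof}

\subsection{A two-sided complex}
In this subsection $M$ is given by any separated presentation \eqref{e:presentation}. We define a $2$-complex $Y$ with an action of $\Me$. Its vertex set is $M\otimes_HM$. For $m,n\in M$ and $x\in X$ there is an edge $(m,x,n)$ from $m\otimes xn$ to $mx\otimes n$. Each $u\in P$ determines a path $\gamma(u)$ from $1\otimes[u]$ to $[u]\otimes1$, with one edge $([p],x,[s])$ for each factorisation $u=pxs$ with $x\in X$. For $r\in\Omega$ this path is closed, because $[r]\in H$. We attach a $2$-cell $(m,r,n)$ along $m\gamma(r)n$ for all $m,n\in M$.

The next argument is a relative version of the collapsing technique of \cite{BrownRS}.

\begin{Thm}\label{t:contractible}
Every component of $Y$ is contractible, and $m\otimes n\mapsto mn$ induces a bijection $\pi_0(Y)\to M$.
\end{Thm}
\begin{proof}
Label the cells $m\otimes n$, $(m,x,n)$ and $(m,r,n)$ by the elements $\ov m\,\ov n$, $\ov mx\ov n$ and $\ov mr\ov n$ of $P$, respectively. Fix $u=g_0x_1\cdots x_kg_k$. The vertices labelled $u$ correspond to the indices $0\leq i\leq k$ for which $g_0x_1\cdots x_i$ and $g_ix_{i+1}\cdots g_k$ are both reduced. The edges labelled $u$ correspond to the letters lying in every redex of $u$. The $2$-cells labelled $u$ correspond to the redexes meeting every redex of $u$. Since redexes are disjoint, there are three cases.

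If $u$ has two or more redexes, it labels no cell. If $u$ is reduced, it labels $k+1$ vertices and $k$ edges, which form the arc $\gamma(u)$. If $u=\ov mr\ov n$ has exactly one redex, of length $l$, then it labels one $2$-cell, $l$ edges and $l-1$ vertices. These edges and vertices make up the loop $m\gamma(r)n$ apart from its base vertex $mg_r\otimes n$, whose label is shorter than $u$. The cells labelled $u$ therefore form a disc attached at one boundary point to the cells with shorter labels.

Thus $Y$ is obtained from the disjoint arcs $\gamma(\ov m)$, one for each $m\in M$, by attaching discs at single points in order of length of label. Both statements follow.
\end{proof}

Write $\ZM^{(J)}$ for the free left module with basis $\{e_j\mid j\in J\}$. Define $d\colon P\to\ZM^{(X)}$ by $d(u)=\sum_{u=pxs}[p]e_x$. Then $d(uv)=d(u)+[u]d(v)$ and $d(H)=0$.

\begin{Cor}\label{c:exact}
There are exact sequences, of bimodules and of left modules respectively,
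\begin{gather}
0\to\Z[M\times\Omega\times M]\to\Z[M\times X\times M]\to\Z[M\otimes_HM]\to\ZM\to0,\label{e:two}\\
0\to\ZM^{(\Omega)}\to\ZM^{(X)}\to\Z[M/H]\to\Z\to0.\label{e:one}
\end{gather}
In the second, $e_r\mapsto d(r)$ and $e_x\mapsto xH-H$.
\end{Cor}
\begin{proof}
The first is the augmented cellular chain complex of $Y$. Its terms are free right $\ZM$-modules by Lemma~\ref{l:normal}, so it stays exact under $-\otimes_{\ZM}\Z$. This gives the second.
\end{proof}

Embed $H$ in $\Me$ by $h\mapsto(h,h^{-1})$. Then $\Me$ is a free right $H$-set, with $(m,n)h=(mh,h^{-1}n)$, and $\Me/H=M\otimes_HM$. Hence
\begin{equation}\label{e:induced}
\Z[M\otimes_HM]\cong\Z\Me\otimes_{\Z H}\Z,\qquad \Z[M/H]\cong\ZM\otimes_{\Z H}\Z.
\end{equation}

\begin{Cor}\label{c:space}
Let $K$ be a $K(H,1)$-complex. Then $M$ has a free bi-equivariant classifying space $Z$ whose equivariant cells are one $j$-cell for each $j$-cell of $K$, one $1$-cell for each $x\in X$, and one $2$-cell for each $r\in\Omega$.
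\end{Cor}
\begin{proof}
Let $\widetilde K$ be the universal cover of $K$, with base vertex $v$. The free $\Me$-CW complex $\Me\otimes_H\widetilde K$ is a disjoint union of copies of $\widetilde K$, indexed by the vertices of $Y$. For each $x\in X$ attach a free $1$-cell from $(1,x)\otimes v$ to $(x,1)\otimes v$. For each $r\in\Omega$, lift $\gamma(r)$ to a closed edge path by inserting paths in the copies of $\widetilde K$, and attach a free $2$-cell along the lift. Call the result $Z$. Collapsing each copy of $\widetilde K$ to a point is a homotopy equivalence, and it yields $Y$ up to reparametrisation of the attaching maps. Now apply Theorem~\ref{t:contractible}.
\end{proof}

\section{Homological and topological finiteness properties}\label{s:finiteness}

In the next two lemmas $M=\langle A\mid w_i=1\ (i\in I)\rangle$ with $A$ finite, and $G$ is its group of units.

\begin{Lemma}\label{l:finite}
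If $M$ is of type left-$\FP_2$, then $\Omega$ is finite. In particular, $\Omega$ is finite when $I$ is.
\end{Lemma}
\begin{proof}
The map $\ZM^{(A)}\to\ZM$ given by $e_a\mapsto[a]-1$ has the augmentation ideal as its image, so its kernel $N$ is finitely generated. Let $\theta\colon\ZM^{(A)}\to\ZM^{(X)}$ be the coordinate projection. Then $\theta(N)$ maps to zero in $\Z[M/G]$. By \eqref{e:one} it lies in the free module with basis $\{d(r)\mid r\in\Omega\}$. Being finitely generated, it involves only the $d(r)$ with $r$ in some finite set $\Omega_0$.

Let $r\in\Omega$. Replace each element of $G$ appearing in $rg_r^{-1}$ by a word representing it. This gives $w\in A^*$ with a reduction $\sigma(w)\to^*rg_r^{-1}\to1$. The element $\sum_{w=pas}[p]e_a$ lies in $N$, and $\theta$ sends it to $d(\sigma(w))$. A step $u_1r'u_2\to u_1g_{r'}u_2$ subtracts $[u_1]d(r')$ from the value of $d$. So $d(\sigma(w))$ is the sum of these terms over the steps of the reduction. All coefficients are positive and one step uses $r$. Hence $r\in\Omega_0$.
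\end{proof}

\begin{Lemma}\label{l:F2}
If $M$ is of type left-$\F_2$ and $G$ is finitely generated, then $G$ is finitely presented.
\end{Lemma}
\begin{proof}
Apply Corollary~\ref{c:space} to a $K(G,1)$-complex $K$ with finite $1$-skeleton, and put $U=Z/M$. This left classifying space consists of copies of $\widetilde K$ indexed by $M/G$, edges $(m,x)$ and $2$-cells $(m,r)$. Outside the copies of $\widetilde K$, the boundary of $(m,r)$ runs over the edges $(m[p],x)$ with $r=pxs$. For a finite subcomplex $L\subseteq K$ containing the $1$-skeleton, let $\widetilde L$ be its preimage in $\widetilde K$, which is connected. Let $U_L\subseteq U$ be obtained by using $\widetilde L$ in place of $\widetilde K$.

Let $W$ be a left classifying space with $M$-finite $2$-skeleton $W_2$. Choose equivariant cellular maps $f\colon U\to W$ and $h\colon W\to U$, and an equivariant homotopy $hf\simeq1_U$. The $1$-skeleton $U_1$ is $M$-finite. By compactness, some $U_L$ therefore contains both $h(W_2)$ and the track of $U_1$ under the homotopy. Every loop in $U_1$ is then homotopic in $U_L$ to the image of a loop in the simply connected complex $W_2$. So $U_L$ is simply connected.

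We now retract $U_L$ onto one copy of $\widetilde L$. Send the other copies to a vertex. Send each edge $(m,x)$ with $\ov mx$ reduced to any path with the required endpoints. The element $\ov mr$ has just one redex, so of the edges $(m[p],x)$ on the boundary of $(m,r)$ exactly the last is still unassigned. Conversely, an unassigned edge $(n,x)$ is the last edge of exactly one $2$-cell $(m,r)$, determined by $\ov nx=\ov mr$. We can thus choose the image of each remaining edge so that the map extends over its $2$-cell.

It follows that $\widetilde L$ is simply connected, and so $G\cong\pi_1(L)$.
\end{proof}

We can now prove the first main result.

\begin{Thm}\label{t:finiteness}
Let $M=\langle A\mid w_i=1\ (i\in I)\rangle$ with $A$ finite, let $G$ be its group of units, and let $2\leq n\leq\infty$. The following are equivalent.
\begin{enumerate}
\item $M$ is of type left-$\FP_n$.
\item $M$ is of type right-$\FP_n$.
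\item $M$ is of type bi-$\FP_n$.
\item $G$ is of type $\FP_n$ and $\Omega$ is finite.
\end{enumerate}
The same holds with $\F_n$ in place of $\FP_n$ throughout.
\end{Thm}
\begin{proof}
Condition (3) implies (1) and (2), and (4) is left-right symmetric. So it suffices to prove (1)$\Rightarrow$(4)$\Rightarrow$(3). By Lemma~\ref{l:finite} we may assume that $\Omega$ is finite. The kernels of $\Z[M/G]\to\Z$ and $\Z[M\otimes_GM]\to\ZM$ are then of type $\FP_\infty$, by Corollary~\ref{c:exact}. By Lemma~\ref{l:modules}(1), conditions (1) and (3) say respectively that $\Z[M/G]$ and $\Z[M\otimes_GM]$ are of type $\FP_n$. By \eqref{e:induced} and Lemma~\ref{l:modules}(2), each of these holds exactly when $G$ is of type $\FP_n$.

For $\F_n$, Corollary~\ref{c:space} gives (4)$\Rightarrow$(3). If $M$ is of type left-$\F_n$, then $\Omega$ is finite and $G$ is of type $\FP_n$ by the above. In particular $G$ is finitely generated, so it is finitely presented by Lemma~\ref{l:F2}. A finitely presented group of type $\FP_n$ is of type $\F_n$; see \cite[VIII.7]{Brown}.
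\end{proof}

\begin{Cor}\label{c:fp}
Let $M$ be a finitely presented special monoid and let $0\leq n\leq\infty$. Each of the properties left-, right- and bi-$\FP_n$, and left-, right- and bi-$\F_n$, holds for $M$ if and only if the group of units of $M$ is of type $\FP_n$.
\end{Cor}
\begin{proof}
The monoid $M$ is of type left-$\F_2$. By the theorem, $\Omega$ is finite, $G$ is finitely presented, and all the properties hold for $n\leq2$. For larger $n$ apply the theorem again.
\end{proof}

\begin{Example}
Finiteness of $A$ is needed. The presentation $\langle b,a_1,a_2,\ldots\mid a_ib=1\ (i\geq1)\rangle$ is separated over the trivial group. By \eqref{e:one} the augmentation ideal has, as a left module, generators $e_b,e_{a_i}$ and relations $e_{a_i}+a_ie_b=0$. It is thus free of rank one, and the monoid is of type left-$\FP_\infty$. As a right module it has relations $e_{a_i}b+e_b=0$, so it maps onto an infinite direct sum of copies of $\ZM/b\ZM\neq0$. Hence the monoid is not of type right-$\FP_1$.
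\end{Example}

\section{Cohomological and geometric dimension}\label{s:dimension}

\subsection{Arbitrary special monoids}

\begin{Thm}\label{t:dimension}
Let $M$ be any special monoid, with group of units $G$.
\begin{enumerate}
\item The left, right and Hochschild cohomological dimensions of $M$ lie between $\cd G$ and $\max\{2,\cd G\}$.
\item The left, right and two-sided geometric dimensions of $M$ lie between $\gd G$ and $\max\{2,\gd G\}$.
\item For every $\ZM$-module $V$ and $n\geq3$, we have $H^n(M;V)\cong H^n(G;V)$.
\end{enumerate}
If $G$ is not free, then the dimensions in (1) equal $\cd G$ and those in (2) equal $\gd G$.
\end{Thm}
\begin{proof}
Since $G$ acts freely on $M$, projective $\ZM$-modules are projective over $\Z G$, and projective $M$-CW complexes are free $G$-CW complexes. This gives the lower bounds. Corollary~\ref{c:space} gives the upper bound in (2).

The modules in \eqref{e:induced} have projective dimension at most $\cd G$. By Corollary~\ref{c:exact} they map onto $\ZM$ and $\Z$ with kernels of projective dimension at most $1$. This gives the upper bound in (1). It also gives (3), by the long exact sequence and the isomorphism $\mathrm{Ext}^n_{\ZM}(\Z[M/G],V)\cong H^n(G;V)$. Finally, a non-free group has $\cd G\geq2$ by the Stallings--Swan theorem \cite{Swan}.
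\end{proof}

\subsection{Free groups of units}
Let $M$ have a finite separated presentation over a free group $H$ with finite basis $B$. Let $d'\colon P\to\ZM^{(X\cup B)}$ be the Fox derivation, determined by $d'(uv)=d'(u)+[u]d'(v)$ and $d'(a)=e_a$ for $a\in X\cup B$. Let $J$ be the matrix over $\ZM$ with rows $d'(r)-d'(g_r)$, for $r\in\Omega$.

\begin{Prop}\label{p:jacobian}
We have $\lcd M\leq2$. Moreover $\lcd M\leq1$ if and only if $J$ has a right inverse over $\ZM$, and $\lcd M=0$ if and only if $X=B=\emptyset$.
\end{Prop}
\begin{proof}
Consider the complex
\[0\to\ZM^{(\Omega)}\xrightarrow{\ J\ }\ZM^{(X\cup B)}\to\ZM\to\Z\to0,\]
where $J$ acts on row vectors and $e_a\mapsto[a]-1$. It maps onto \eqref{e:one}, with kernel the two-term complex $\ZM^{(B)}\to\ker(\ZM\to\Z[M/H])$. The latter map is an isomorphism, because the elements $b-1$ freely generate the augmentation ideal of $H$ and $\ZM$ is free over $\Z H$. So the displayed complex is a free resolution. Thus $\lcd M\leq2$, and $\lcd M\leq1$ exactly when the injection $J$ splits.

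If $\lcd M=0$, then some non-zero $z\in\ZM$ satisfies $mz=z$ for all $m$. As $H$ acts freely, this forces $B=\emptyset$. If $X\neq\emptyset$, then some $x\in X$ begins no member of $\Omega$: when $\Omega\neq\emptyset$, take the last letter of any member. Left multiplication by $x$ then lengthens every reduced element, so $xz\neq z$. Hence $X=\emptyset$. The converse is clear.
\end{proof}

The criterion is effective by the next lemma. The last step of its proof is a form of the prefix Gr\"obner basis method; compare \cite{MR}.

\begin{Lemma}\label{l:membership}
There is an algorithm which, given such a presentation and $h,f_1,\ldots,f_t\in\ZM^q$, decides whether $h\in f_1\ZM+\cdots+f_t\ZM$.
\end{Lemma}
\begin{proof}
Write elements of $P$ as freely reduced words over $C=X\cup B\cup B^{-1}$; in this proof $|\cdot|$ denotes length over $C$. Call a word \emph{normal} if it is freely reduced and has no factor in $\Omega$. Let $\nu(w)$ be the normal word equal to $w$ in $M$, and extend $\nu$ linearly. Let $l\geq2$ bound all $|r|$ and $|g_r|$.

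Suppose that $uv$ is normal, $|u|\geq2l$ and $a\in C$. Then $\nu(auv)=\nu(au)v$. Indeed, normalising $auv$ requires at most one replacement of an initial $r$ by $g_r$, and at most $l$ free cancellations. No new redex appears, since members of $\Omega$ begin in $X$. By induction on $|w|$,
\begin{equation}\label{e:prefix}
\nu(wuv)=\nu(wu)v\quad\text{whenever $uv$ is normal and }|u|\geq2l|w|.
\end{equation}

Let $E=(\Z C^*)^q$, a right $\Z C^*$-module under concatenation. Write $E=E'\oplus E''$, where $E'$ is spanned by the normal words and $E''$ by the others, and identify $\ZM^q$ with $E'$. Let $k$ bound the lengths of the words in the $f_j$, and put $c=2lk+l$. Let $u$ be normal of length $c$. By \eqref{e:prefix}, every word in $\nu(f_ju)$ ends with the last $l$ symbols of $u$. So $\nu(f_ju)v$ lies in $E''$ if $uv$ is not normal, and it equals $\nu(f_juv)$ if $uv$ is normal.

Let $U_0$ and $U_1$ be the additive groups generated by the $\nu(f_ju)$ with $u$ normal and $|u|<c$, respectively $|u|=c$. Projecting to $E'$, we see that
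\[h\in\textstyle\sum_jf_j\ZM\iff h\in U_0+U_1\Z C^*.\]

Let $E_s$ be the span of the words of length at most $s$, with $s$ chosen so that $E_s$ contains $h$, $U_0$ and $U_1$. Let $W$ be the least subgroup containing $U_1$ such that $(W\cap E_{s-1})a\subseteq W$ for all $a\in C$. It is computable by iteration, since $E_s$ is a finitely generated free abelian group.

We claim that $U_1\Z C^*\cap E_s=W$. The inclusion $\supseteq$ is clear. Write an element of the left side as $\sum_vz_vv$, with $z_v\in W$ and with the greatest length $i$ of a word $v$ used as small as possible. Suppose that $i>0$. The terms of degree $s+i$ arising from different $v$ cannot cancel, so $z_v\in E_{s-1}$ whenever $|v|=i$. Absorbing the first symbol of each such $v$ into $z_v$ lowers $i$, a contradiction. This proves the claim, and it remains only to test whether $h\in U_0+W$.
\end{proof}

\begin{Thm}\label{t:algorithm}
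Let $M$ be a finitely presented special monoid with group of units $G$. If $G$ is not free, then $\lcd M=\rcd M=\cd G$. There is an algorithm which, given a finite special presentation for which $G$ is free, computes $\lcd M$ and $\rcd M$.
\end{Thm}
\begin{proof}
The first statement is part of Theorem~\ref{t:dimension}. If $G$ is free, then by Proposition~\ref{p:separated} and Theorem~\ref{t:finiteness}, $M$ has a finite separated presentation over a finitely generated free group. Such presentations can be enumerated, because separatedness is checked by comparing finitely many segments. Isomorphism of finitely presented monoids is semi-decidable, so a search finds one that presents $M$. The matrix $J$ has a right inverse exactly when each standard column vector lies in the right submodule generated by its columns. Proposition~\ref{p:jacobian} and Lemma~\ref{l:membership} now give $\lcd M$, and $\rcd M$ is dual.
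\end{proof}

The two sides can give different answers, even for one relator.

\begin{Prop}
The monoid $M=\langle a,b,c\mid aababbcbc=1\rangle$ has trivial group of units, $\lcd M=2$ and $\rcd M=1$.
\end{Prop}
\begin{proof}
No non-empty proper prefix of $w=aababbcbc$ is a suffix. So the presentation is separated over the trivial group, and the group of units is trivial by Adjan's overlap algorithm \cite{Adjan}. Write $w=p_is_i$ with $|p_i|=i$. The right-handed version of $J$ has entries
\[J_a=s_1+s_2+s_4,\qquad J_b=s_3+s_5+s_6+s_8,\qquad J_c=s_7+s_9.\]
We have $cJ_c=s_6+s_8$ and $b(s_3+s_5)=s_2+s_4$. Hence $aJ_a-abJ_b+abcJ_c=as_1=1$, and $\rcd M=1$ by the dual of Proposition~\ref{p:jacobian}.

On the other side, $J=(p_0+p_1+p_3,\ p_2+p_4+p_5+p_7,\ p_6+p_8)$. Take the free right module $V=y\ZM\oplus z\ZM$ and alter the action of the generators on its $\Z$-basis in four places:
\[y\circ b=z,\qquad ya\circ b=0,\qquad ya^2\circ b=-y-ya,\qquad z\circ c=-y.\]
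The word $\ov mp_i$ is reduced for $i\leq8$. It follows that reading $w$ from a basis vector other than $y$ meets none of the alterations, so $w$ fixes that vector. The vectors $y\circ p_i$, for $0\leq i\leq9$, are
\[y,\quad ya,\quad ya^2,\quad -y-ya,\quad -ya-ya^2,\quad y+ya,\quad z,\quad -y,\quad -z,\quad y.\]
Thus $w$ also fixes $y$, and $(V,\circ)$ is a right $\ZM$-module. The list shows that all three entries of $J$ annihilate $y$. So $J$ has no right inverse and $\lcd M=2$.
\end{proof}

\section{Finite derivation type and complete rewriting systems}\label{s:rewriting}

In this section $M$ is a finitely presented special monoid with group of units $G$. Thus $X$ and $\Omega$ are finite, and $G$ has a finite monoid presentation $\langle B\mid S\rangle$. Choose a word $\hat g\in B^*$ for each $g\in G$, with $\hat1$ empty. For $u=g_0x_1\cdots x_kg_k\in P$ put $\hat u=\hat g_0x_1\cdots x_k\hat g_k$. By Proposition~\ref{p:separated},
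\begin{equation}\label{e:lifted}
M=\langle B\cup X\mid S,\ \hat r\to\hat g_r\ (r\in\Omega)\rangle.
\end{equation}

\subsection{Finite derivation type}

\begin{Thm}\label{t:fdt}
A finitely presented special monoid has finite derivation type if and only if its group of units does, and this holds if and only if the monoid is of type left-$\FP_3$.
\end{Thm}
\begin{proof}
If $M$ has finite derivation type, then it is of type left-$\FP_3$. That in turn makes $G$ of type $\FP_3$, by Corollary~\ref{c:fp}, and hence of finite derivation type.

Now suppose that $\langle B\mid S\rangle$ has a finite homotopy base. Let $\mathcal D$ be the Squier complex of \eqref{e:lifted} with all translates of this base filled in. For $u\in P$, let $\mathcal D_u$ consist of the words mapping to $u$ in $P$ and the cells on them that involve only $S$. The rules of $S$ act independently between consecutive letters from $X$. So $\mathcal D_u$ is the $2$-skeleton of a finite product of simply connected complexes. Collapsing each $\mathcal D_u$ to a point therefore gives a complex $\mathcal D'$, with vertex set $P$, that has the same fundamental groups as $\mathcal D$.

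Let $\mathcal R$ have vertex set $P$, an edge for each step $u_1ru_2\to u_1g_ru_2$, and a square for each pair of distinct redexes of an element. As in \cite{SOK}, induction on length shows that any two reductions of $u$ to its reduced form are homotopic in $\mathcal R$. So the components of $\mathcal R$ are simply connected.

The edges of $\mathcal D'$ project onto those of $\mathcal R$. Two edges with the same projection apply the same rule in contexts that differ by applications of $S$. They are thus joined by a strip of squares and are homotopic in $\mathcal D'$. Also, every square of $\mathcal R$ lifts to a square. Lifting edges therefore defines a surjection from the fundamental groupoid of $\mathcal R$ onto that of $\mathcal D'$ which is the identity on vertices. Hence the components of $\mathcal D$ are simply connected.
\end{proof}

\subsection{Complete rewriting systems}
To pass from a complete system for $M$ back to $G$, we cut irreducible words into pieces and use the pieces as new letters. Recodings of this kind are also used in \cite{Malheiro,WW}. Here the pieces will be arrows of a groupoid.

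Let $N$ be any monoid with a finite complete rewriting system $\langle C\mid R\rangle$, and for the moment let $G$ be any subgroup of its group of units. A \emph{pair} is an element $(\rho,\lambda)\in N\times N$ with $\rho\lambda=1$. It is \emph{equivalent} to the pairs $(g\rho,\lambda g^{-1})$ with $g\in G$. Fix a finite non-empty family $(\rho_e,\lambda_e)_{e\in E}$ of inequivalent pairs.

Consider the groupoid with arrows $E\times G\times E$ and product $(e,g,f)(f,g',f')=(e,gg',f')$. Put $\mu(e,g,f)=\lambda_eg\rho_f$. The map $\mu$ preserves products, and it is injective on the arrows from $e$ to $f$. If $\mu(e,g,f)=1$, then $\rho_e=g\rho_f$ and $\lambda_eg=\lambda_f$, so $e=f$ and $g=1$. Let $w(\alpha)\in C^*$ be the irreducible word for $\mu(\alpha)$. It is non-empty unless $\alpha$ is an identity.

A \emph{cut} of $\alpha$ is a factorisation $\alpha=\beta\gamma$ such that $w(\alpha)=w(\beta)w(\gamma)$ with both words non-empty. Comparing lengths shows that neither $\beta$ nor $\gamma$ is an identity. An \emph{atom} is a non-identity arrow with no cut. Let $F_k$ denote the free group of rank $k$, and put $Q_k=\langle a_1,b_1,\ldots,a_k,b_k\mid a_ib_i=1\rangle$.

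\begin{Lemma}\label{l:groupoid}
If there are finitely many atoms, then $G*F_k$ and $G*Q_k$ have finite complete rewriting systems, where $k=|E|-1$.
\end{Lemma}
\begin{proof}
Totally order the arrows so that $\alpha<\beta$ whenever $|w(\alpha)|<|w(\beta)|$. A \emph{path} is a sequence $c=\alpha_1\cdots\alpha_t$ of composable atoms. Write $\pi(c)$ for its product, and put $W(c)=w(\alpha_1)\cdots w(\alpha_t)$.

Define a path $p(\alpha)$ for each arrow $\alpha$ as follows. It is empty if $\alpha$ is an identity, and it is $\alpha$ if $\alpha$ is an atom. Otherwise take, among the finitely many cuts $(\beta,\gamma)$ of $\alpha$, the one with $\beta$ least, and put $p(\alpha)=\beta\,p(\gamma)$. Here $\beta$ is an atom, since a cut $(\beta',\beta'')$ of $\beta$ would give the smaller cut $(\beta',\beta''\gamma)$ of $\alpha$. If $\alpha$ is not an identity, then $\pi(p(\alpha))=\alpha$ and $W(p(\alpha))=w(\alpha)$.

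Let $l\geq2$ bound the lengths of the left-hand sides of $R$ and of the words $w(1_e)$, where $1_e=(e,1,e)$. Let $T$ consist of the rules $c\to p(\pi(c))$, for all paths $c\neq p(\pi(c))$ with between $1$ and $l$ atoms.

\emph{There is no infinite $T$-derivation of paths.} Consider a step $c=c_1dc_2\to c'=c_1p(\delta)c_2$, with $\delta=\pi(d)$ and $c'$ non-empty. Then $W(c)\to_R^*W(c')$. This is clear if $\delta$ is not an identity. If it is, then $d$ is adjacent to an atom $\alpha$, and $W(d\alpha)$ or $W(\alpha d)$ reduces to $w(\alpha)$. So $W$ would be eventually constant along an infinite derivation.

Suppose then that $W(c)=W(c')$. Removing the longest common prefix of $d$ and $p(\delta)$ leaves non-empty paths $d'$ and $p(\delta')$ with different first atoms, where $\delta'=\pi(d')$ and $W(d')=w(\delta')$. The path $d'$ is not a single atom, since $d'\neq p(\delta')$. So its first atom begins a cut of $\delta'$, and the first atom of $p(\delta')$ is smaller. Thus $c'$ precedes $c$ lexicographically. Only finitely many paths have a given value of $W$, and the assertion follows.

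\emph{A non-empty $T$-irreducible path $c=\alpha_1\cdots\alpha_t$ equals $p(\pi(c))$.} Put $\alpha=\pi(c)$. Every non-empty subpath $d$ with at most $l$ atoms equals $p(\pi(d))$, so $W(d)$ is $R$-irreducible. Hence $W(c)$ is $R$-irreducible, and $W(c)=w(\alpha)$. If $\alpha$ were an identity, we would have $t\leq l$ and $c$ would be reducible. So $\alpha$ is not an identity, and the case $t=1$ is clear.

For $t\geq2$, the atom $\alpha_1$ begins a cut of $\alpha$, and by induction it suffices to show that this cut is the least. Suppose that $(\beta,\gamma)$ is a cut with $\beta<\alpha_1$. Then $w(\alpha_1)=w(\beta)v$ and $w(\gamma)=v\,w(\alpha_2)\cdots w(\alpha_t)$ for some word $v$. Let $\epsilon$ be the product of $\alpha_3,\ldots,\alpha_t$, an identity if $t=2$, and put $\delta=\gamma\epsilon^{-1}$. Then
\[\mu(\delta)=[v]\,\mu(\alpha_2\epsilon)\,\mu(\epsilon^{-1})=[v]\,\mu(\alpha_2),\]
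and so $w(\delta)=v\,w(\alpha_2)$. Thus $(\beta,\delta)$ is a cut of $\pi(\alpha_1\alpha_2)$ with $\beta<\alpha_1$. This contradicts the irreducibility of the path $\alpha_1\alpha_2$.

\emph{Passage to the monoids.} For non-empty $O\subseteq E$, let $U(O)$ be the monoid generated by the arrows, with rules $\alpha\cdot\beta\to\alpha\beta$ for composable arrows and $1_e\to1$ for $e\in O$. These rules shorten words, and their overlaps resolve by the associative and identity laws. So the elements of $U(O)$ are uniquely represented by sequences of arrows with no two neighbours composable and no term $1_e$ with $e\in O$.

Take as a finite alphabet the atoms and the $1_e$ with $e\notin O$. Take the rules of $T$, replacing an empty right-hand side by $1_e$ when the left-hand side is a loop at $e\notin O$. Add the rules $1_e\cdot\alpha\to\alpha$ and $\alpha\cdot1_e\to\alpha$ for composable letters.

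Each step acts within a maximal composable block of a word. It either erases the block, lowering the number of blocks, or replaces it by a block with the same endpoints. If identity letters are ignored, a step is a $T$-step or does nothing, and steps of the latter kind shorten the word. So the system is Noetherian. In an irreducible word, each block is a single $1_e$ or is $p(\alpha)$ for a non-identity $\alpha$. Hence distinct irreducible words represent distinct elements, and $U(O)$ has a finite complete rewriting system.

Finally, write $E=\{0,\ldots,k\}$ and put $a_0=b_0=1$. The map $(e,g,f)\mapsto b_ega_f$ is an isomorphism $U(\{0\})\to G*Q_k$. Its inverse sends $g$, $a_e$ and $b_e$ to $(0,g,0)$, $(0,1,e)$ and $(e,1,0)$. Adding the relations $b_ea_e=1$ gives $U(E)\cong G*F_k$.
\end{proof}

Let $A$ be a finite generating set of $N$. We shall verify the hypothesis of Lemma~\ref{l:groupoid} using the following two conditions.
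\begin{enumerate}
\item[(C1)] Each element of $N$ has finitely many right inverses.
\item[(C2)] For each left invertible $\lambda$ and right invertible $\rho$ there is a finite set $D\subseteq G$ with the following property. For all but finitely many $g\in G$, every word over $A$ representing $\lambda g\rho$ factorises as $u_0u_1\cdots u_{t+1}$, where $[u_0]\in\lambda D$, $[u_{t+1}]\in D\rho$, and $u_1,\ldots,u_t$ are non-empty and represent elements of $D$.
\end{enumerate}

\begin{Lemma}\label{l:atoms}
If (C1) and (C2) hold, then $G*F_k$ and $G*Q_k$ have finite complete rewriting systems for some $k\geq0$. If $C=A$, then we may take $k=0$.
\end{Lemma}
\begin{proof}
Choose a homomorphism $\tau\colon C^*\to A^*$ preserving values in $N$, and let $l\geq1$ bound the lengths of the $\tau(c)$ with $c\in C$. Consider the pairs $(\rho,\lambda)$ in which $\rho$ is $1$ or is represented by a proper suffix of some $\tau(c)$. By (C1) there are finitely many. Let $E$ index representatives of their equivalence classes. If $C=A$, take $\tau$ to be the identity, so that $|E|=1$.

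Fix $e,f\in E$, and let $D$ be given by (C2) for $\lambda_e$ and $\rho_f$. Let $\alpha=(e,g,f)$. A factorisation $\tau(w(\alpha))=u_0\cdots u_{t+1}$ as in (C2) forces $g\in D^{t+2}$. So for all but finitely many $g$ there is one with $t>l$. Write $w(\alpha)=w_1w_2$, with $w_1$ as short as possible subject to $\tau(w_1)=u_0u_1s$ for some word $s$. Then $s$ is a proper suffix of some $\tau(c)$, and so $u_2\cdots u_t=sv$ with $v$ non-empty. In particular $w_1$ and $w_2$ are non-empty.

The pair $([s],[v][sv]^{-1})$ is equivalent to $(\rho_j,\lambda_j)$ for some $j\in E$. Therefore $[w_1]\in\lambda_eG\rho_j$ and $[w_2]=[vu_{t+1}]\in\lambda_jG\rho_f$. Both words are irreducible, so they give a cut of $\alpha$. Thus there are finitely many atoms, and Lemma~\ref{l:groupoid} applies.
\end{proof}

\begin{Lemma}\label{l:conditions}
Conditions (C1) and (C2) hold in each of the following cases.
\begin{enumerate}
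\item $N$ has a finite special presentation over $A$, and $G$ is its group of units.
\item $N=G*F_k$, and $A$ is a union of finite monoid generating sets of the two factors.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Suppose that $xm=n$ with $x\in X$. Either $x\ov m=\ov n$, or $x\ov m=rv$ and $g_rv=\ov n$ for some $r\in\Omega$. Given $x$ and $n$, there are thus at most $|\Omega|+1$ possibilities for $m$. So left multiplication by any element is finite-to-one, which gives (C1).

Let $D_0$ consist of the values of the generators in $A\setminus X$ and the elements $g_r$. We claim that a word $u$ representing a unit is a product of non-empty words with values in $D_0$. By induction it suffices to find such a prefix of a non-empty $u$. This is clear unless $u$ begins with a letter of $X$. In that case, as $\sigma(u)$ is reduced, this letter is eventually removed as the first letter of a redex $r$. The prefix of $u$ ending at the last letter of that redex then has value $g_r$.

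Now write $\ov\lambda=ph$ and $\ov\rho=h'q$ with $h,h'\in G$, where $p$ is $1$ or ends in $X$, and $q$ is $1$ or begins in $X$. The element $p(hgh')q$ is reduced. Otherwise some proper initial segment of a redex would be a right factor of $p$. It would then be both right and left invertible, contrary to the definition of $\Omega$.

Let $w$ represent $\lambda g\rho$, and reduce $\sigma(w)$ to $p(hgh')q$. Split $w=u_0uu'$ just after the letter that survives as the last letter of $p$, and just before the one that survives as the first letter of $q$. Here $u_0$ is empty if $p=1$, and $u'$ is empty if $q=1$. No step of the reduction crosses a surviving letter, so $[u_0]=\lambda h^{-1}$, $[u]=hgh'$ and $[u']=h'^{-1}\rho$. By the claim, (C2) holds with $D=D_0\cup\{h^{-1},h'^{-1}\}$.

(2) Condition (C1) is trivial in a group. For $n\in N$ let $\kappa(n)\in G$ be the initial $G$-syllable of its normal form, or $1$ if there is none. In the right Cayley graph, $\kappa$ changes only along edges with both endpoints in $G$. A word representing $\lambda g\rho$ labels a path from $\lambda^{-1}$ to $g\rho$. For all but one $g$, the values $\kappa(\lambda^{-1})$ and $\kappa(g\rho)=g\kappa(\rho)$ differ. The path then meets $G$, first at $\kappa(\lambda^{-1})$ and last at $g\kappa(\rho)$. Between consecutive visits to $G$ it is a single edge or a closed path. So (C2) holds, with $D$ consisting of $1$, $\kappa(\lambda^{-1})$, $\kappa(\rho)^{-1}$ and the generators of $G$.
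\end{proof}

We can now prove the last main result.

\begin{Thm}\label{t:fcrs}
\leavevmode
\begin{enumerate}
\item Let $M$ be a finitely presented special monoid. Its group of units has a finite complete rewriting system if and only if $M$ has one over the generators of some finite special presentation of $M$.
\item A group $G$ is the group of units of some finitely presented special monoid with a finite complete rewriting system if and only if $G*F_k$ has a finite complete rewriting system for some $k\geq0$.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) Let $\langle B\mid S\rangle$ be a finite complete rewriting system for the group of units, and take each $\hat g$ irreducible. The system \eqref{e:lifted} is Noetherian, because the new rules lower the number of letters from $X$, while the rules of $S$ act between those letters. Its irreducible words are exactly the $\hat u$ with $u$ reduced. So it is complete by Lemma~\ref{l:normal}.

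Each rule $u\to v$ of \eqref{e:lifted} has $v\in B^*$. For each $b\in B$ choose a word $b'\in B^*$ representing its inverse, and adjoin the relations $bb'=1$ and $b'b=1$. Each relation $u=v$ can then be replaced by $uv'=1$, where $v'$ is the resulting inverse word of $v$. So $M$ has a finite special presentation over $B\cup X$. The converse follows from Lemma~\ref{l:conditions}(1) and the case $C=A$ of Lemma~\ref{l:atoms}.

(2) Necessity follows from Lemmas~\ref{l:conditions}(1) and~\ref{l:atoms}. Conversely, suppose that $G*F_k$ has a finite complete rewriting system. Then its retract $G$ is finitely presented. By Lemmas~\ref{l:conditions}(2) and~\ref{l:atoms}, some $G*Q_j$ has a finite complete rewriting system. This is a finitely presented special monoid. It is a free product of $G$ with bicyclic monoids, which have no non-trivial units, so its group of units is $G$.
\end{proof}

By part (2), finite complete rewriting systems pass from all finitely presented special monoids to their groups of units if and only if they pass from $G*\Z$ to $G$ for all groups $G$. We do not settle this question.

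We end with the one-relator case. For recent constructions of rewriting systems for one-relator groups, see \cite{GL}.

\begin{Cor}
Let $M=\langle A\mid w=1\rangle$ with $A$ finite. If its group of units, which is a one-relator group, has a finite complete rewriting system, then so does $M$. If $w$ is not a proper power, then $M$ has a free bi-equivariant classifying space of dimension at most $2$ with finitely many equivariant cells.
\end{Cor}
\begin{proof}
The group of units is a one-relator group by \cite{Adjan}, and the first statement follows from Theorem~\ref{t:fcrs}. If $w$ is not a proper power, this group is torsion-free \cite[Lemma~3.18]{GS2}, so its presentation complex is aspherical by Lyndon's theorem \cite{Lyndon}. Now apply Corollary~\ref{c:space} and Lemma~\ref{l:finite}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adjan} S.~I. Adjan, \emph{Defining relations and algorithmic problems for groups and semigroups}, Trudy Mat. Inst. Steklov. \textbf{85} (1966).

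\bibitem{Bergman} G.~M. Bergman, \emph{Adjoining universal inverses to families of elements of free monoids}, preprint, 2026.

\bibitem{Bieri} R. Bieri, \emph{Homological dimension of discrete groups}, Queen Mary College Mathematics Notes, London, 1976.

\bibitem{Brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{BrownRS} K.~S. Brown, \emph{The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem}, in Algorithms and classification in combinatorial group theory, Springer, 1992, 137--163.

\bibitem{CO1} R. Cremanns and F. Otto, \emph{Finite derivation type implies the homological finiteness condition $\FP_3$}, J. Symbolic Comput. \textbf{18} (1994), 91--112.

\bibitem{CO2} R. Cremanns and F. Otto, \emph{For groups the property of having finite derivation type is equivalent to the homological finiteness condition $\FP_3$}, J. Symbolic Comput. \textbf{22} (1996), 155--177.

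\bibitem{GL} R.~D. Gray and M. Linton, \emph{Finite complete rewriting systems for graphs of free groups with applications to free-by-cyclic, one-relator, and three-manifold groups}, arXiv:2607.07496.

\bibitem{GS1} R.~D. Gray and B. Steinberg, \emph{Topological finiteness properties of monoids, I: Foundations}, Algebr. Geom. Topol. \textbf{22} (2022), 3083--3170.

\bibitem{GS2} R.~D. Gray and B. Steinberg, \emph{Topological finiteness properties of monoids, II: Special monoids, one-relator monoids, amalgamated free products, and HNN extensions}, Doc. Math. \textbf{29} (2024), 511--560; arXiv:1805.03413.

\bibitem{GS3} R.~D. Gray and B. Steinberg, \emph{Two-sided homological properties of special and one-relator monoids}, arXiv:2507.04819.

\bibitem{Kobayashi} Y. Kobayashi, \emph{Finite homotopy bases of one-relator monoids}, J. Algebra \textbf{229} (2000), 547--569.

\bibitem{KO} Y. Kobayashi and F. Otto, \emph{For finitely presented monoids the homological finiteness conditions FHT and bi-$\FP_3$ coincide}, J. Algebra \textbf{264} (2003), 327--341.

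\bibitem{Lyndon} R.~C. Lyndon, \emph{Cohomology theory of groups with a single defining relation}, Ann. of Math. (2) \textbf{52} (1950), 650--665.

\bibitem{MR} K. Madlener and B. Reinert, \emph{Computing Gr\"obner bases in monoid and group rings}, in Proc. ISSAC '93, ACM, 1993, 254--263.

\bibitem{Makanin} G.~S. Makanin, \emph{On the identity problem in finitely defined semigroups}, Dokl. Akad. Nauk SSSR \textbf{171} (1966), 285--287.

\bibitem{Malheiro} A. Malheiro, \emph{Complete rewriting systems for codified submonoids}, Internat. J. Algebra Comput. \textbf{15} (2005), 207--216.

\bibitem{NB} C.-F. Nyberg-Brodda, \emph{On the word problem for special monoids}, Semigroup Forum \textbf{105} (2022), 295--327; arXiv:2011.09466.

\bibitem{OZ} F. Otto and L. Zhang, \emph{Decision problems for finite special string-rewriting systems that are confluent on some congruence class}, Acta Inform. \textbf{28} (1991), 477--508.

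\bibitem{PW} S.~J. Pride and J. Wang, \emph{Rewriting systems, finiteness conditions and associated functions}, in Algorithmic problems in groups and semigroups, Birkh\"auser, 2000, 195--216.

\bibitem{SOK} C.~C. Squier, F. Otto and Y. Kobayashi, \emph{A finiteness condition for rewriting systems}, Theoret. Comput. Sci. \textbf{131} (1994), 271--294.

\bibitem{Swan} R.~G. Swan, \emph{Groups of cohomological dimension one}, J. Algebra \textbf{12} (1969), 585--610.

\bibitem{WW} K.~B. Wong and P.~C. Wong, \emph{On finite complete rewriting systems and large subsemigroups}, J. Algebra \textbf{345} (2011), 242--256.

\bibitem{Zhang} L. Zhang, \emph{Applying rewriting methods to special monoids}, Math. Proc. Cambridge Philos. Soc. \textbf{112} (1992), 495--505.

\end{thebibliography}

\end{document}
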